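\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\class}{\operatorname{class}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
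\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ntil}{\widetilde{N}}
\newcommand{\Ptil}{\widetilde{P}}
\newcommand{\betil}{\widetilde{\beta}}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the classification theorem for\\[0.5ex] nonsingular Bernoulli crossed products}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Vaes and Verjans showed that, for a natural family of nonsingular Bernoulli actions of free products $\Z \ast \Lambda$, the crossed product factor remembers a measure class on the real line. We give a short, self-contained proof that uses neither continuous cores nor intertwining-by-bimodules. It also describes the invariant intrinsically, as the largest spectral measure class of a state whose centralizer is a nonamenable factor.
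\end{abstract}

\section{Introduction}

The spectral measure class of a modular operator depends on the choice of a state. Houdayer, Shlyakhtenko and Vaes \cite{HSV16} turned it into an invariant for a family of free Araki--Woods factors, by determining the states with a nonamenable centralizer. Their strategy was carried over to nonsingular Bernoulli crossed products by Vaes and Verjans \cite{VV22}, and recently to $q$-Araki--Woods factors by Isono \cite{Iso26}. The purpose of this paper is to give a simpler proof of the main theorem of \cite{VV22}.

The actions in question come from \cite[Section 7]{VW17}. Fix a countable nonamenable group $\Lambda$ and equivalent probability measures $\nu \sim \eta$, other than point masses, on a standard Borel space $Y$. Put $\Gamma = \Z \ast \Lambda$, write $a$ for the generator of $\Z$, and let $W \subset \Gamma$ be the set of reduced words ending in a strictly positive power of $a$. The shift $(g \cdot x)_h = x_{g^{-1}h}$ is a nonsingular action
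\begin{equation}\label{eq.action}
\Gamma \actson (X,\mu) = \prod_{h \in \Gamma} (Y,\mu_h) \; , \quad\text{where $\mu_h = \nu$ for $h \in W$ and $\mu_h = \eta$ for $h \notin W$.}
\end{equation}
To the data $(\Lambda,\nu,\eta)$ we attach
\begin{equation}\label{eq.data}
M = L^\infty(X,\mu) \rtimes \Gamma \; , \qquad \be = (\log d\nu/d\eta)_*(\nu) \; , \qquad \gamma = \bigvee_{n,m \geq 0} \be^{\ast n} \ast \betil^{\ast m} \; .
\end{equation}
Here $\betil$ is the reflection of $\be$, the join is a join of measure classes, and $\be^{\ast 0} = \delta_0$. The symbol $\prec$ always denotes absolute continuity.

\begin{letterthm}[{\cite[Theorem A]{VV22}}]\label{thm.A}
For $i = 1,2$, let $M_i$ and $\gamma_i$ be attached to $(\Lambda_i,\nu_i,\eta_i)$ by \eqref{eq.data}. Then $M_1 \cong M_2$ implies $\gamma_1 \sim \gamma_2$.
\end{letterthm}

We obtain this from a description of $\gamma$ in terms of $M$ alone. For a faithful normal state $\psi$, let $\class(\psi)$ be the spectral measure class of $\log \Delta_\psi$.

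\begin{letterthm}\label{thm.B}
Let $M$ and $\gamma$ be as in \eqref{eq.data}. If $\psi$ is a faithful normal state on $M$ whose centralizer $M^\psi$ is a nonamenable factor, then $\class(\psi) \prec \gamma$. The canonical state $\vphi$ of the crossed product is such a state, and $\class(\vphi) \sim \gamma$.
\end{letterthm}

The only earlier proof of Theorem \ref{thm.A} that we know is the one in \cite{VV22}. It embeds $M$ into a noncommutative generalized Bernoulli crossed product and works in the continuous core. It rests on a type III version of the structure theorem \cite[Corollary 4.3]{IPV10}, the intertwining theory of \cite{HI15}, the control of normalizers in \cite[Lemma 4.2]{Vae07} and the criterion \cite[Corollary 3.2]{HSV16}, followed by a descent from the larger algebra to $M$.

We keep the idea of enlarging $M$, but need none of these results. Apart from textbook von Neumann algebra theory, the proof of Theorems \ref{thm.A} and \ref{thm.B} uses only the hypertrace characterization of amenability. We embed $M$ into a plain Bernoulli crossed product $N = P^\Gamma \rtimes \Gamma$, double the base $P$, and argue in three steps.
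\begin{enumerate}
\item Flip the two copies of $P$ independently at each site, with a small probability. Because $M^\psi$ is nonamenable, there is a nonzero intertwiner between $\psi$ and the flipped state.
\item Because $M^\psi$ is a factor, these intertwiners can be composed until the full flip is reached.
\item An intertwiner for the full flip yields an eigenvector for the relative modular operator of $\psi$ and the canonical state of $N$, since otherwise the centralizer would have a nontrivial center. One eigenvector suffices to compare the measure classes.
\end{enumerate}
This is the scheme of Popa's cocycle superrigidity theorems \cite{Pop05,Pop06}, applied to a Connes cocycle. Partial flips of a commutative base appear in Furman's account \cite[Section 4]{Fur06}, and spectral gap for type III Bernoulli crossed products was developed by Marrakchi \cite{Mar16}. What shortens the proof is that we have spectral gap relative to $M$ itself (Lemma \ref{lem.gap}). The centralizer therefore remains a factor in the larger algebras, and steps 2 and 3 become elementary.

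In the last section, which is not needed for Theorems \ref{thm.A} and \ref{thm.B}, we show that the same lemmas give the nonembedding theorem \cite[Theorem B]{VV22}.

\begin{letterthm}[\cite{VV22}]\label{thm.C}
Let $M_i,\be_i,\gamma_i$ be as in \eqref{eq.data}, and suppose that $M_1$ is isomorphic to the range of a faithful normal conditional expectation on $M_2$. Then $\gamma_1 \prec \rho \ast \gamma_2$ for some atomic probability measure $\rho$. If moreover each $\be_i$ is a translate of a nonatomic measure $m_i$, and $m_1,m_2$ are concentrated on the same rationally independent Borel set $K \subset \R$, then $m_1 \prec m_2$.
\end{letterthm}

We do not treat the solidity results of \cite{VV22}, or the coinduced actions considered there in which $\Z$ is replaced by another amenable group.

\section{Preliminaries}

Our reference for modular theory is \cite{Tak03}. We view the standard Hilbert space $L^2(N)$ of a von Neumann algebra $N$ as an $N$-bimodule, in which a normal state $\psi$ is represented by the positive vector $\psi^{1/2}$. For faithful normal states $\psi,\psi',\om$ on $N$, put
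\begin{align*}
U^{\psi,\psi'}_t \xi &= [D\psi:D\om]_t \, (\Delta_\om^{it} \xi) \, [D\psi':D\om]_t^* \qquad (\xi \in L^2(N)) \; ,\\
\si^{\psi,\psi'}_t(x) &= [D\psi:D\om]_t \, \si^\om_t(x) \, [D\psi':D\om]_t^* \qquad (x \in N) \; .
\end{align*}
These one-parameter groups do not depend on $\om$. Formally, both are given by $\psi^{it} \cdot \psi'^{-it}$, and for $\psi = \psi'$ they equal $\Delta_\psi^{it}$ and $\si_t^\psi$. Every $\xi \in L^2(N)$ has a unique polar decomposition $\xi = v|\xi|$ with $v \in N$. The polar part of $U^{\psi,\psi'}_t \xi$ is $\si^{\psi,\psi'}_t(v)$, and for $w \in \cU(N)$ the polar part of $\xi w$ is $vw$.

Let $\cV(\psi,\psi') \subset N$ be the space of fixed points of $\si^{\psi,\psi'}$. Then
$$\cV(\psi,\psi) = N^\psi \; , \quad \cV(\psi,\psi')^* = \cV(\psi',\psi) \; , \quad \cV(\psi,\psi') \, \cV(\psi',\psi'') \subset \cV(\psi,\psi'') \; .$$
The polar part of a fixed vector of $U^{\psi,\psi'}$ lies in $\cV(\psi,\psi')$. Conversely, $x \psi'^{1/2}$ is a fixed vector for every $x \in \cV(\psi,\psi')$. The second point of the next lemma is a form of \cite[Proposition 3.2]{VV22}.

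\begin{lemma}\label{lem.factor}
Assume that $N^\psi$ is a factor.
\begin{enumerate}
\item If $\cV(\psi',\psi)$ and $\cV(\psi,\psi'')$ are nonzero, then so is $\cV(\psi',\psi'')$.
\item If $U^{\psi,\om}$ has an eigenvector, then $\class(\psi) \prec \class(\om)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1.\ Take nonzero $x \in \cV(\psi',\psi)$ and $y \in \cV(\psi,\psi'')$. Since $x^*x$ and $yy^*$ belong to the factor $N^\psi$, we have $x N^\psi y \neq \{0\}$.

2.\ Whenever $\si_t^{\psi,\om}(x) = e^{ist} x$ and $\si_t^{\psi,\om}(y) = e^{is't} y$ for all $t$, we have
\begin{equation}\label{eq.intertwine}
x^* (\Delta_\psi^{it} \xi) y = e^{i(s-s')t} \, \Delta_\om^{it}(x^* \xi y) \quad\text{for all $\xi \in L^2(N)$.}
\end{equation}
Let $v$ be the polar part of an eigenvector, and let $x,y$ run through $\cU(N^\psi) v$, so that $s = s'$. The unitary conjugates of $vv^*$ in the factor $N^\psi$ have join $1$. So the bounded maps $\xi \mapsto x^* \xi y$ are jointly injective. They intertwine the spectral projections of $\Delta_\psi$ and $\Delta_\om$, and the claim follows.
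\end{proof}

By Takesaki's theorem, a globally $\si^\om$-invariant von Neumann subalgebra $N_0 \subset N$ is the range of an $\om$-preserving conditional expectation $E$. We extend faithful normal states $\psi$ on $N_0$ to $\psi \circ E$, without changing notation. Then $L^2(N_0)$ is an $N_0$-subbimodule of $L^2(N)$, and $\psi^{1/2}$, $\si^\psi$, $\Delta_\psi$ and $[D\psi:D\om]_t$ are compatible with the inclusion. We write $e_{N_0}$ for the projection onto $L^2(N_0)$.

The construction \eqref{eq.action} makes sense for any subset $W$ of a countable group such that all the functions $c_g = 1_W - 1_{gW}$ are finitely supported. They satisfy the cocycle identity $c_{gk} = c_g + g \cdot c_k$. Put $r = d\nu/d\eta$, and for $f \in L^\infty(Y)$ write $f_h(x) = f(x_h)$. The modular group of the canonical state $\vphi$ fixes $L^\infty(X)$, and the canonical unitaries satisfy
\begin{equation}\label{eq.modular}
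u_g f_h u_g^* = f_{gh} \; , \qquad \si_t^\vphi(u_g) = \Bigl(\frac{d\mu}{d(g_*\mu)}\Bigr)^{it} u_g = \Bigl(\prod_h (r^{it c_g(h)})_h\Bigr) u_g \; .
\end{equation}
Since the coordinates are independent, it follows that
\begin{equation}\label{eq.class}
\class(\vphi) \sim \bigvee_g \be^{\ast |W \setminus gW|} \ast \betil^{\ast |gW \setminus W|} \prec \gamma \; .
\end{equation}
From now on, $\Gamma$, $W$ and $M$ are as in the introduction and $A = L^\infty(X,\mu)$. The following facts are contained in \cite{VW17,VV22}.

\begin{lemma}\label{lem.canonical}
The centralizer $M^\vphi$ is a nonamenable factor, $(M^\vphi)' \cap M = \C 1$ and $\class(\vphi) \sim \gamma$.
\end{lemma}
\begin{proof}
We have $c_a = \delta_a$ and $c_k = 0$ for $k \in \Lambda$. If $k \in \Lambda \setminus \{e\}$ and $g = a^n k a^{-m}$ with $n,m \geq 0$, then $c_g = \sum_{j=1}^n \delta_{a^j} - \sum_{j=0}^{m-1} \delta_{a^n k a^{-j}}$. So every $\be^{\ast n} \ast \betil^{\ast m}$ occurs in \eqref{eq.class}.

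For $g \neq e$, there are infinitely many disjoint pairs $\{h,gh\}$. The corresponding events $x_h = x_{gh}$ are independent, with probabilities bounded away from $1$. So the action is essentially free and $A' \cap M = A$. Its restriction to $\Lambda$ is a measure preserving Bernoulli action, hence ergodic. Thus $M^\vphi$ contains $A \rtimes \Lambda$, which is nonamenable and has trivial relative commutant in $M$.
\end{proof}

\section{Partial flips and spectral gap}

Let $(P,\om)$ be the crossed product, with its canonical state, obtained by applying \eqref{eq.action} to the group $\Z$ and the subset $\{1,2,\ldots\}$. By \eqref{eq.modular}, the unitary $S \in P$ implementing the shift satisfies
\begin{equation}\label{eq.S}
S f_n S^* = f_{n+1} \; , \qquad \si_t^\om(S) = (r^{it})_1 \, S \; , \qquad \si_t^\om(S^*) = (r^{-it})_0 \, S^* \; .
\end{equation}
Equip $\Ptil = P \ovt P \ovt L^\infty[0,1]$ with the product state and identify $P$ with its first tensor factor. Form the crossed products of the state preserving Bernoulli shifts,
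$$N = P^\Gamma \rtimes \Gamma \;\subset\; \Ntil = \Ptil^\Gamma \rtimes \Gamma \; .$$
All canonical states on these algebras are denoted by $\om$, and we abbreviate $\si_t = \si_t^\om$ and $\Delta = \Delta_\om$. Let $\pi_h$ be the embedding of the base at the site $h$, and let $\lambda_g$ be the canonical unitaries. They generate $L = L(\Gamma) \subset N^\om$, which is a II$_1$ factor because $\Gamma$ has infinite conjugacy classes.

By \eqref{eq.class}, $\class(\om|_P) \prec \gamma$. On $L^2(N)$, the group $\Delta^{it}$ is a multiple of the infinite tensor power of its restriction to $L^2(P)$. As $\gamma \ast \gamma \sim \gamma$, we get
\begin{equation}\label{eq.classN}
\class(\om|_N) \prec \gamma \; .
\end{equation}
The next lemma is a variant of \cite[Lemma 4.2]{VV22} in which $\Gamma$ acts freely on the set of sites.

\begin{lemma}\label{lem.embed}
The formulas
$$f_h \mapsto \pi_h(f_{1_W(h)}) \; , \qquad u_g \mapsto \Bigl(\prod_h \pi_h(S^{c_g(h)})\Bigr) \lambda_g$$
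define a state preserving embedding $(M,\vphi) \to (N,\om)$ with globally $\si$-invariant image.
\end{lemma}
\begin{proof}
The coordinates $1$ and $0$ in $P$ have laws $\nu$ and $\eta$, so the first formula gives a state preserving embedding of $A$ into the centralizer of $P^\Gamma$. The second gives a representation of $\Gamma$, by the cocycle identity. The pair is covariant because $c_g(gh) = 1_W(gh) - 1_W(h)$. Since $\om$ vanishes on $P^\Gamma \lambda_g$ for $g \neq e$, the resulting $*$-homomorphism of the algebraic crossed product preserves the faithful states, and thus extends to a normal embedding of $M$. Finally, $c_g(h) = 1$ implies $h \in W$, and $c_g(h) = -1$ implies $h \notin W$. So by \eqref{eq.S}, $\si_t$ multiplies the image of $u_g$ by an element of the image of $A$.
\end{proof}

We thus have $M \subset N \subset \Ntil$, with $\om$-preserving conditional expectations.

For a Borel set $J \subset [0,1]$ of measure $|J|$, consider the automorphism of $\Ptil$ that flips the two copies of $P$ over $J$ and is the identity over $[0,1] \setminus J$. Applying it at every site and fixing the $\lambda_g$, we get an $\om$-preserving automorphism $\al_J$ of $\Ntil$. We also write $\al_J$ for the induced unitary on $L^2(\Ntil)$. These automorphisms commute with $\si_t$ and satisfy $\al_J \al_{J'} = \al_{J \triangle J'}$. We call $\theta = \al_{[0,1]}$ the \emph{full flip}.

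For finite $F \subset \Gamma$, let $\cH_F$ be the closed span of the vectors $\bigl(\prod_{h \in F} \pi_h(x_h)\bigr) \lambda_g \om^{1/2}$ with $g \in \Gamma$, $x_h \in P$ and $\om(x_h) = 0$. Then $L^2(N) = \bigoplus_F \cH_F$ and $\cH_\emptyset = L^2(L)$. At a single site, the partial flip followed by the expectation onto $P$ sends $x \in P$ to $(1-|J|) x + |J| \om(x) 1$. Hence
\begin{equation}\label{eq.noise}
e_N \al_J \xi = (1-|J|)^{|F|} \xi \quad\text{for $\xi \in \cH_F$,}
\end{equation}
as for Ioana's tensor length deformation \cite{Ioa06}. So $e_N \al_J$ restricts to a positive contraction on $L^2(N)$, which tends strongly to $1$ as $|J| \to 0$. In particular, $\al_J(x) \to x$ $*$-strongly for every $x \in N$.

We will use the following construction twice. Let $(\tau_g)$ be a unitary representation of $\Gamma$ on a direct sum $\cK = \bigoplus_F \cK_F$, indexed by the \emph{nonempty} finite subsets of $\Gamma$, such that $\tau_g \cK_F = \cK_{gF}$. Then
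\begin{equation}\label{eq.V}
V : \cK \to \ell^2(\Gamma) \ot \cK : V\xi = |F|^{-1/2} \sum_{h \in F} \delta_h \ot \tau_h^* \xi \qquad (\xi \in \cK_F)
\end{equation}
is an isometry and $V \tau_g = (\lambda_g \ot 1) V$. If a bounded operator $T$ preserves every $\cK_F$, then $VT = \bigl(\sum_h e_{hh} \ot \tau_h^* T \tau_h\bigr) V$. If $T$ also commutes with $\tau$, this reads $VT = (1 \ot T)V$.

The first application is a spectral gap inequality in the spirit of \cite{Pop06,CI08}.

\begin{lemma}\label{lem.gap}
Let $Q \subset M$ be a nonamenable II$_1$ subfactor. There exist a finite set $\cF \subset \cU(Q)$ and $\kappa > 0$ such that
$$\|\xi - e_M \xi\| \leq \kappa \, \max_{x \in \cF} \, \inf_{y \in \cU(M)} \|x \xi - \xi y\| \quad\text{for all $\xi \in L^2(\Ntil)$.}$$
\end{lemma}
\begin{proof}
By Lemma \ref{lem.embed}, $A \subset \Ptil^\Gamma$ is a tensor product of subalgebras $A_h \subset \Ptil^\om$, and $L^2(\Ntil) = \bigoplus_g L^2(\Ptil^\Gamma) u_g$. For finite $F \subset \Gamma$, the closed span of $\Ptil^F L^2(M)$ is
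$$\cL_F = \bigoplus_{g \in \Gamma} \Bigl( \bigotimes_{h \in F} L^2(\Ptil) \ot \bigotimes_{h \notin F} L^2(A_h) \Bigr) u_g \; .$$
This is an $A$-$M$-bimodule, and $u_g \cL_F = \cL_{gF}$ because $u_g \Ptil^F u_g^* = \Ptil^{gF}$. The spaces $\cK_F = \cL_F \ominus \sum_{F' \subsetneq F} \cL_{F'}$ inherit both properties. They are obtained by replacing $L^2(\Ptil)$ with $L^2(\Ptil) \ominus L^2(A_h)$ in the formula above, so that $\cK := L^2(\Ntil) \ominus L^2(M) = \bigoplus_{F \neq \emptyset} \cK_F$.

Define $V$ by \eqref{eq.V}, with $\tau_g$ the left multiplication by $u_g$. The injective von Neumann algebra $\cB = B(\ell^2(\Gamma)) \ovt A$ acts on $\ell^2(\Gamma) \ot \cK$ through the left action of $A$. We have $Vx = \Theta(x) V$ for $x \in M$, where $\Theta : M \to \cB$ is the usual embedding, given by $\Theta(u_g) = \lambda_g \ot 1$ and $\Theta(b) = \sum_h e_{hh} \ot u_h^* b u_h$ for $b \in A$. Also, $V$ is right $M$-modular. For a unit vector $\xi \in \cK$, the state $\Omega_\xi = \langle \,\cdot\, V\xi,V\xi\rangle$ on $\cB$ therefore satisfies
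$$\Omega_{x\xi} = \Omega_\xi \circ \Ad \Theta(x)^* \quad\text{and}\quad \Omega_{\xi y} = \Omega_\xi \quad\text{for all $x,y \in \cU(M)$.}$$
If the lemma fails, projecting onto $\cK$ and normalizing gives a net of unit vectors $\xi_i \in \cK$ with $\inf_y \|x \xi_i - \xi_i y\| \to 0$ for every $x \in \cU(Q)$. A weak$^*$ limit point of $(\Omega_{\xi_i})$ is a $\Theta(Q)$-central state on $\cB$. As $\cB$ is injective, $Q$ has a hypertrace and is thus amenable \cite{Con76}, a contradiction.
\end{proof}

The second application is a simple case of Popa's mixing argument \cite[Section 3]{Pop03}.

\begin{lemma}\label{lem.mixing}
Let $q \in L$ be a projection, and let $(w_t)$ and $(w'_t)$ be continuous one-parameter groups in $\cU(qLq)$ such that $(w_t)$ has no eigenvector in $q\ell^2(\Gamma)$. Fix $s \in \R$. If $y \in qNq$ and $w_t \si_{st}(y) = y w'_t$ for all $t$, then $y \in L$.
\end{lemma}
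\begin{proof}
Define $V$ by \eqref{eq.V} on $\cK = \bigoplus_{F \neq \emptyset} \cH_F$, with $\tau_g$ the left multiplication by $\lambda_g$. The unitaries $T_t \xi = (\Delta^{ist} \xi)(w'_t + 1 - q)^*$ commute with $\tau$ and preserve every $\cH_F$. The component $\xi$ of $y \om^{1/2}$ in $\cK$ satisfies $w_t T_t \xi = \xi$. So $V\xi \in q\ell^2(\Gamma) \ot \cK$ is fixed by all $w_t \ot T_t$. View $V\xi$ as a Hilbert--Schmidt operator $R : \overline{\cK} \to q\ell^2(\Gamma)$. The compact operator $RR^*$ commutes with $(w_t)$, which has no eigenvector. Hence $R = 0$ and $\xi = 0$.
\end{proof}

\section{Proof of Theorems \ref{thm.A} and \ref{thm.B}}\label{sec.proof}

Let $\psi$ be a faithful normal state on $M$ such that $M^\psi$ contains a nonamenable subfactor $Q$. Extend $\psi$ to $N$ and $\Ntil$, and put $D_t = [D\psi:D\om]_t \in M$. If $b \in Q' \cap \Ntil$, the vector $b\psi^{1/2}$ commutes with $Q$, so it lies in $L^2(M)$ by Lemma \ref{lem.gap}. Thus
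\begin{equation}\label{eq.commutant}
Q' \cap \Ntil \subset M \; .
\end{equation}
From here on, the spaces $\cV(\cdot,\cdot)$ are taken in $\Ntil$. Let $z_J$ be the join of the left supports of the elements of $\cV(\psi,\psi \circ \al_J)$. Note that $[D(\psi \circ \al_J):D\om]_t = \al_J(D_t)$.

\begin{lemma}\label{lem.small}
We have $\psi(z_J) \to 1$ as $|J| \to 0$.
\end{lemma}
\begin{proof}
Write $\al = \al_J$, $\xi = \psi^{1/2}$ and $\xi_t = D_t \Delta^{it} \xi = \xi D_t \in L^2(M)$. We have $x \xi_t = \xi_t \si_t(x)$ for $x \in Q$. For every $b \in \Ntil$, we have $\|b \xi_t\| = \|b \xi\|$ and $\|\xi_t \si_t(b)\| = \|\xi b\|$. Since $\al^2 = \operatorname{id}$, it follows that for $x \in Q$,
$$\|x \, \al(\xi_t) - \al(\xi_t) \si_t(x)\| = \|\al(x) \xi_t - \xi_t \si_t(\al(x))\| \leq \|(\al(x)-x)\xi\| + \|\xi(\al(x)-x)\| \; .$$
The right hand side does not depend on $t$ and tends to $0$ with $|J|$. Fix $\eps \in (0,1)$. By Lemma \ref{lem.gap}, once $|J|$ is small enough, $\|e_M \al(\xi_t)\|^2 \geq 1-\eps$ for all $t$. As $e_N \al$ is a positive contraction on $L^2(N)$, we get
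$$\langle U_t^{\psi,\psi \circ \al} \xi, \al(\xi) \rangle = \langle \xi_t , \al(\xi_t) \rangle \geq \|e_N \al(\xi_t)\|^2 \geq 1-\eps \quad\text{for all $t \in \R$.}$$
By the mean ergodic theorem, the projection of $\xi$ onto the fixed vectors of $U^{\psi,\psi \circ \al}$ has norm at least $1-\eps$. All fixed vectors lie in $z_J L^2(\Ntil)$, so $\|z_J \xi\| \geq 1-\eps$.
\end{proof}

Denote by $U_t = D_t \Delta^{it}$ the restriction of $U_t^{\psi,\om}$ to $L^2(N)$. For Theorem \ref{thm.B}, only the case $z = 1$ of the next lemma is needed.

\begin{lemma}\label{lem.full}
Let $z \in N^\psi$ be a projection such that $z \, \cV(\psi,\psi \circ \theta) \neq \{0\}$ and such that $(U_t)$ has no eigenvector in $zL^2(N)$. Then there is a nonzero partial isometry $v \in N$ with $vv^* \in N^\psi$ and $v^* N^\psi v \subset L$. Moreover, $N^\psi$ is not a factor.
\end{lemma}
\begin{proof}
Let $\cN$ be the commutant of the right action of $L$ on $L^2(N)$. This is a semifinite factor, with trace $\Tr(p) = \dim_L pL^2(N)$. It contains $N$, and it contains the $U_t$ because $L \subset N^\om$. We first find a finite projection in $\cN$ that commutes with $(U_t)$.

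Put $C = (1 \ot P \ovt L^\infty[0,1])^\Gamma$, and identify $L^2(N) \ot L^2(C)$ with $L^2(\Ntil)$ through $x \om^{1/2} \ot \xi \mapsto x \xi$. Right multiplication by $C$ acts on the second leg only. Right multiplication by $\lambda_g$ is the tensor product of right multiplication by $\lambda_g$ on $L^2(N)$ and a unitary on $L^2(C)$. Hence $\cN \ot 1$ commutes with the right action of $C \rtimes \Gamma$, which contains $\theta(N)$. By assumption, there is a unit vector $\zeta = z\zeta \in L^2(\Ntil)$ with
$$\zeta = U_t^{\psi,\psi \circ \theta} \zeta = \bigl((U_t \ot \Delta^{it}) \zeta\bigr) \, \theta(D_t)^* \quad\text{for all $t \in \R$.}$$
So the normal state $T \mapsto \langle (T \ot 1)\zeta,\zeta\rangle$ on $\cN$ is invariant under $\Ad U_t$. A suitable spectral projection of its density is a nonzero projection $p \leq z$ of finite trace that commutes with $(U_t)$.

The spectral measure of $(U_t p)$ with respect to $\Tr$ is finite and nonatomic. Cutting by a spectral projection, we may assume that $0 < \Tr(p) \leq 1$. Then $pL^2(N)$ is isomorphic, as a right $L$-module, to $qL^2(L)$ for a projection $q \in L$. Under this isomorphism, $(U_t)$ becomes left multiplication by a one-parameter group $w_t \in \cU(qLq)$ without eigenvectors. The vector $\xi \in pL^2(N)$ corresponding to $q$ satisfies $U_t \xi = \xi w_t$. Its polar part $v = vq \in N$ therefore satisfies
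\begin{equation}\label{eq.untwist}
D_t \, \si_t(v) = v w_t \quad\text{for all $t \in \R$.}
\end{equation}

Let $x \in N^\psi$ and $y = v^* x v$. Since $\si_t(x) = D_t^* x D_t$, \eqref{eq.untwist} gives $w_t \si_t(y) = y w_t$. By Lemma \ref{lem.mixing}, $y \in L$. But then $\si_t(y) = y$, so $y$ commutes with all $w_t$. In particular, $v^*v$ does.

It also follows from \eqref{eq.untwist} that $\si_t^\psi(v w_s v^*) = v w_t w_s w_t^* v^* = v w_s v^*$. So $v w_s v^* \in N^\psi$ for all $s$, and in particular $vv^* \in N^\psi$. The elements $w_s v^* v$ thus lie in the center of $v^* N^\psi v$. They are not all multiples of $v^*v$, because $(w_s)$ has no eigenvector. As $v^* N^\psi v$ is isomorphic to a corner of $N^\psi$, the latter is not a factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
The statements about $\vphi$ are in Lemma \ref{lem.canonical}. Assume that $Q = M^\psi$ is a nonamenable factor. By \eqref{eq.commutant}, the centers of $N^\psi$ and $\Ntil^\psi$ lie in $M$, hence in the center of $M^\psi$. So $N^\psi$ and $\Ntil^\psi$ are factors.

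Put $J_k = [(k-1)/n,k/n]$ and $\theta_k = \al_{[0,k/n]}$. By Lemma \ref{lem.small}, for $n$ large the spaces
\begin{equation}\label{eq.chain}
\cV_k := \cV(\psi \circ \theta_{k-1}, \psi \circ \theta_k) = \theta_{k-1}\bigl(\cV(\psi,\psi \circ \al_{J_k})\bigr) \; , \quad k = 1,\ldots,n,
\end{equation}
are nonzero. The centralizer of each $\psi \circ \theta_k$ is a factor, so $\cV(\psi,\psi \circ \theta) \neq \{0\}$ by the first point of Lemma \ref{lem.factor}. Since $N^\psi$ is a factor, Lemma \ref{lem.full} with $z=1$ shows that $(U_t)$ has an eigenvector. By the second point of Lemma \ref{lem.factor} and \eqref{eq.classN},
\[\class(\psi|_M) \prec \class(\psi|_N) \prec \class(\om|_N) \prec \gamma \; . \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.A}]
By Theorem \ref{thm.B}, $\gamma_i$ is the largest of the measure classes $\class(\psi)$, where $\psi$ runs through the faithful normal states on $M_i$ whose centralizer is a nonamenable factor. This depends only on the isomorphism class of $M_i$.
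\end{proof}

\section{Embeddings with expectation, proof of Theorem \ref{thm.C}}

For an embedding, the centralizer need not be a factor. A symmetry of the partial flips replaces the first use of factoriality. As in \cite[Proposition 4.3]{VV22}, the Cartan subalgebra of $M_1$ replaces the second.

\begin{proof}[Proof of Theorem \ref{thm.C}]
Put $M = M_2$ and view $M_1 \subset M$. Let $E : N \to M_1$ be the resulting expectation and let $\vphi_1$ be the canonical state of $M_1 = A_1 \rtimes \Gamma_1$. We apply Section \ref{sec.proof} to $\psi = \vphi_1 \circ E$ and $Q = M_1^{\vphi_1}$. If $M_1$ is semifinite, then $\si^{\vphi_1}$ is implemented by unitaries in $Q' \cap M_1 = \C 1$, so that $\gamma_1 \sim \delta_0$ and there is nothing to prove. So assume that $M_1$ is of type III.

\emph{Step 1: $z_{[0,1]} = 1$.} Each $z_J$ is central in $\Ntil^\psi$, so it lies in $M$ by \eqref{eq.commutant}. The rotations of $[0,1]$ modulo $1$ induce automorphisms of $\Ntil$ that fix $N$ pointwise, preserve $\psi$ and conjugate the $\al_{J_k}$ into each other. Hence $z_{J_k} = z_{J_1}$ for all $k$. Also, $\cV(\psi,\psi \circ \al_J)^* = \al_J(\cV(\psi,\psi \circ \al_J))$. So the space $\cV_k$ in \eqref{eq.chain} has left support $\theta_{k-1}(z_{J_1})$ and right support $\theta_k(z_{J_1})$. Since consecutive supports match, $\cV_1 \cdots \cV_n \subset \cV(\psi,\psi \circ \theta)$ has left support $z_{J_1}$. Now let $n \to \infty$ and use Lemma \ref{lem.small}.

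\emph{Step 2: the left supports of the eigenvectors of $(U_t)$ have join $1$.} Suppose that their join is $1-z$ with $z \neq 0$. Then $z \in N^\psi$, and by Step 1 we can take $v$ as in Lemma \ref{lem.full}. The center valued trace of $N^\psi$ is scalar on the factor $Q$, which contains the diffuse algebra $A_1$. So we can find nonzero projections $f_0 \in A_1$ and $z_0$, central in $N^\psi$, such that the nonzero projection $f = f_0 z_0$ is subequivalent to $vv^*$ in $N^\psi$. Multiplying $v$ on the left by a partial isometry in $N^\psi$, we may assume that $vv^* = f$.

Then $\Phi(b) = v^* b v$ defines a normal $*$-homomorphism $A_1 \to L$. Choose a one-parameter group $b_t \in \cU(A_1)$ with nonatomic spectral measure. For a canonical unitary $u$ of $M_1$, we have $\Phi(b_t) \, v^* u v = v^* u v \, \Phi(u^* b_t u)$. By Lemma \ref{lem.mixing} with $s = 0$, we get $v^* u v \in L$. Thus $v^* M_1 v \subset L$.

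It follows that the weakly closed span $\cS$ of $M_1 v L v^* M_1$ is a von Neumann algebra, in which $f$ has full central support and $f \cS f = vLv^*$ is finite. So $\cS$ is semifinite. Since $\cS$ is an $M_1$-bimodule, its unit $e$ commutes with $M_1$. Then $E(e)$ is a positive scalar, and $x \mapsto E(e)^{-1} E(x) e$ is a faithful normal conditional expectation of $\cS$ onto $M_1 e \cong M_1$. By Tomiyama's theorem \cite{Tom59}, the range of such an expectation on a semifinite algebra is semifinite. This is a contradiction.

\emph{Step 3: conclusion.} The generator of $(U_t)$ has countably many eigenvalues. Let $\rho$ be an atomic probability measure charging all their differences. By Step 2, the maps $\xi \mapsto x^* \xi y$ in \eqref{eq.intertwine} are jointly injective. Hence $\gamma_1 \prec \class(\psi|_N) \prec \rho \ast \class(\om|_N) \prec \rho \ast \gamma_2$.

For the last statement, let $K_0 \subset K$ be Borel with $m_2(K_0) = 0$. As observed in \cite[Lemma 4.4]{VV22}, independence implies that $K \cap (x+K)$ has at most one point for $x \neq 0$, and that $K \cap (x-K)$ has at most two points for every $x$. So $\be_2$ and $\betil_2$ vanish on all translates of $K_0$, and so do their convolutions with any probability measure. The restriction of $\rho \ast \gamma_2$ to a translate of $K_0$ is therefore atomic. Since $\be_1 \prec \rho \ast \gamma_2$ is nonatomic, $m_1(K_0) = 0$.
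\end{proof}

\end{document}
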